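\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Nh}{{\mathcal N}}
\newcommand{\eU}{\mathfrak{U}}
\newcommand{\ddet}{\mathrm{det}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof}\ }{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Entropy and Fuglede--Kadison determinants by covering and packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

Let $\Gamma$ be a countable amenable group and let $f \in \Z\Gamma$. The Pontrjagin dual $X_f$ of $\Z\Gamma/\Z\Gamma f$ is a compact group on which $\Gamma$ acts by automorphisms, and we write $h_f$ for the topological entropy of this action. As an element of the von Neumann algebra $\Nh\Gamma$, the same $f$ has a Fuglede--Kadison determinant $\ddet_{\Nh\Gamma} f$, \cite{FK}. For $\Gamma = \Z^n$ and $f \neq 0$, Lind, Schmidt and Ward \cite{LSW} identified $h_f$ with the logarithmic Mahler measure of $f$, which is $\log \ddet_{\Nh\Gamma} f$.

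The main theorem of Deninger's paper \cite{De} gives $h_f = \log \ddet_{\Nh\Gamma} f$ for finitely generated $\Gamma$ under three hypotheses: a) a strengthened F{\o}lner condition on $\Gamma$, b) invertibility of $f$ in $L^1(\Gamma)$, and c) positivity of $f$ in $\Nh\Gamma$. We give a short proof which uses only b).

\begin{theorem}
\label{t1}
If $\Gamma$ is a countable amenable group and $f \in \Z\Gamma$ is invertible in $L^1(\Gamma)$, then \quad $h_f = \log \ddet_{\Nh\Gamma} f$.
\end{theorem}

The statement is known in this generality, and only the proof is new. In \cite{De}, separated subsets of $X_f$ are compared in both directions with the kernels of finite sections of $f$, following ideas of Solomyak \cite{So}. Deninger and Schmidt \cite{DS} treat residually finite groups by means of periodic points. Li \cite{Li} covers all amenable groups and all $f$ invertible in $\Nh\Gamma$. For positive $f$ he develops an $\ell^2$-version of entropy and counts lattice points in balls. To remove positivity he uses quasitilings and an addition formula for entropy. Li and Thom \cite{LT} allow every non-zero-divisor $f$, using a description of entropy by approximate solutions and a formula of Peters. Hayes \cite{H} passes to sofic groups.

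None of these tools is needed here. Let $Q = [-\frac12,\frac12]^\Gamma$ be the unit cube and let $r(g)$ denote convolution by $g \in \R\Gamma$. We prove one estimate: for invertible $g$, the volume of $r(g)Q$ per coordinate is at most $\ddet_{\Nh\Gamma} g$. We then use it twice.
\begin{itemize}
\item The translates of $r(f^{-1})Q$ by $X_f$ \emph{cover} $(\R/\Z)^\Gamma$. The estimate, for $g$ near $f^{-1}$, bounds $h_f$ from below.
\item Cubes of side $\varepsilon$ around separated points of $X_f$ are \emph{packed} into the preimage of $\varepsilon\, r(f)Q$ under the measure preserving map $r(f)$. The estimate, for $g = f$, bounds $h_f$ from above.
\end{itemize}

I have not seen this argument elsewhere, but its ingredients have a history. Computing entropy from volumes goes back to Bowen \cite{B} and is also the method of \cite{LSW}. Propositions \ref{t2} and \ref{t3} are from \cite{De}, where they build on \cite{Sch} and on L\"uck's trace approximation \cite{Lu}. We reprove them in the form required. Lemma \ref{t4} is a crude version of classical facts on projections of cubes, \cite{Sh}, \cite{CF}. Proposition \ref{t6} is a variant of the parametrization of $X_f$ by bounded integer families in \cite{DS}, section 4.

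Sections \ref{sec:2} to \ref{sec:6} contain the complete proof of theorem \ref{t1}. Section \ref{sec:7} is a supplement, in which the same method gives the formula of Li and Thom for non-invertible $f$.

\section{Entropy of subshifts}
\label{sec:2}

Fix a right F{\o}lner sequence $(F_n)$, so that $|F_nK \setminus F_n| = o(|F_n|)$ for every finite $K \subset \Gamma$. Then all but $o(|F_n|)$ elements $\gamma \in F_n$ satisfy $\gamma K \subset F_n$.

Put $\T = \R/\Z$, with its usual metric. For a finite set $F \subset \Gamma$ we write $p_F$ for restriction to the coordinates in $F$, and $Q_F = p_FQ$. Square brackets denote reduction modulo $\Z$. Lebesgue measure on $\R^F$ is denoted by $\vol$ and the Haar probability measure on $\T^F$ by $\mu$. Thus $\mu([C]) \le \vol(C)$ for compact $C \subset \R^F$.

Let $X \subset \T^\Gamma$ be nonempty, closed and invariant under the shifts $(\gamma x)_\beta = x_{\gamma^{-1}\beta}$. Its topological entropy is
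\[
h(X) = \sup_{\eU} \varlimsup_{n\to\infty} \frac{1}{|F_n|} \log N(\eU^{F_n}) \; .
\]
Here $\eU$ runs over the open covers of $X$, we set $\eU^F = \bigvee_{\gamma\in F} \gamma\eU$, and $N$ is the least size of a subcover.

Call $E \subset X$ \emph{$[F,\varepsilon]$-separated} if any two of its points are at distance at least $\varepsilon$ in some coordinate belonging to $F$. Let $s_F(\varepsilon)$ be the largest size of such a set. No point can be added to a set $E$ of this size, and therefore
\begin{equation}
\label{eq:1}
p_FX \subset p_FE + [2\varepsilon Q_F] \; .
\end{equation}

\begin{prop}
\label{t2}
$\displaystyle h(X) = \lim_{\varepsilon\to 0} \varlimsup_{n\to\infty} \frac{1}{|F_n|} \log s_{F_n}(\varepsilon)$.
\end{prop}

\begin{proof}
The limit in $\varepsilon$ is a supremum, by monotonicity. If $\eU$ consists of the sets $\{x : x_e \in J\}$ for open arcs $J$ of length less than $\varepsilon$, then $s_F(\varepsilon) \le N(\eU^F)$. This gives ``$\ge$''.

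Now let $\eU$ be arbitrary. By Lebesgue's covering lemma there are a finite $L \subset \Gamma$ and $\varepsilon > 0$ such that any subset of $X$ on which each coordinate in $L$ varies by at most $2\varepsilon$ lies in a member of $\eU$. Cut $\T$ into $q$ arcs of length at most $2\varepsilon$. By (\ref{eq:1}), $X$ is a union of $s_F(\varepsilon)\, q^{|FL\setminus F|}$ sets on which each coordinate in $FL$ varies by at most $2\varepsilon$. Each of them lies in a member of $\eU^F$. Hence $N(\eU^F) \le s_F(\varepsilon)\, q^{|FL\setminus F|}$, which gives ``$\le$''.
\end{proof}

\section{The Fuglede--Kadison determinant and the volume of cubes}
\label{sec:3}

For $u \in L^1(\Gamma)$ define the operator $r(u)$ by
\[
(r(u)w)_\gamma = \sum_{\beta\in\Gamma} u_\beta\, w_{\gamma\beta} \; .
\]
It has norm at most $\|u\|_1$ on both $L^2(\Gamma)$ and $L^\infty(\Gamma)$, and $r(uv) = r(u)r(v)$. In particular $r(u)Q \subset \|u\|_1 Q$ for real $u$. On $L^2(\Gamma)$ we have $r(u)^* = r(u^*)$, where $u^*_\beta = \overline{u_{\beta^{-1}}}$.

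The algebra $\Nh\Gamma$ consists of the bounded operators on $L^2(\Gamma)$ which commute with the shifts, and $r$ embeds $L^1(\Gamma)$ in it. All diagonal matrix entries of $A \in \Nh\Gamma$ are equal, and their common value is the trace $\tau(A)$. For a unit $U$ of $\Nh\Gamma$ one defines
\[
\log \ddet_{\Nh\Gamma} U = \tfrac12\, \tau(\log UU^*) \; ,
\]
and we abbreviate $\ddet_{\Nh\Gamma}\, r(u)$ to $\ddet_{\Nh\Gamma} u$. This function of $U$ is norm continuous. The operators $UU^*$ and $U^*U$ are conjugate, so their logarithms have the same trace. Hence
\begin{equation}
\label{eq:2}
\ddet_{\Nh\Gamma}(tU^{-1}) = t / \ddet_{\Nh\Gamma} U \quad \mbox{for } t > 0 \; .
\end{equation}

Let $A_F$ be the $F \times F$ submatrix of $A$.

\begin{prop}
\label{t3}
If $a \in \R\Gamma$ and $A = r(a)$ is positive and invertible, then
\[
\lim_{n\to\infty} \frac{1}{|F_n|} \log \det A_{F_n} = \tau(\log A) \; .
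\]
\end{prop}

\begin{proof}
Choose $0 < c < C$ with $c \le A \le C$. Then $c \le A_F \le C$ as well. Let $K$ be a finite set containing $e$ and the support of $a$. The diagonal entry of $A^k$ at $\gamma$ is a sum over closed paths of length $k$ starting at $\gamma$, and these paths stay in $\gamma K^k$. So the diagonal entry of $(A_F)^k$ at $\gamma$ equals $\tau(A^k)$ if $\gamma K^k \subset F$, and it is always bounded by $C^k$. It follows that $|F_n|^{-1} \tr\, P(A_{F_n}) \to \tau(P(A))$ for every polynomial $P$. Now approximate $\log$ uniformly on $[c,C]$ by polynomials.
\end{proof}

\begin{lemma}
\label{t4}
Let $M$ be a real $m \times (m+d)$ matrix and $I = [-\frac12,\frac12]^{m+d}$. Then
\[
\vol(MI) \le 2^d \binom{m+d}{d} \sqrt{\det MM^*} \; .
\]
\end{lemma}

\begin{proof}
For $y \in MI$ take an extreme point $w$ of the compact convex set $\{w \in I : Mw = y\}$. At most $m$ coordinates of $w$ lie in $(-\frac12,\frac12)$. Otherwise a linear relation among the corresponding columns of $M$ would let us move $w$ in two opposite directions within this set. So $MI$ is covered by the images of the $2^d\binom{m+d}{d}$ faces of $I$ of dimension $m$. The volume of such an image is the absolute value of an $m \times m$ minor of $M$. By the Cauchy--Binet formula, the squares of these minors add up to $\det MM^*$.
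\end{proof}

For $g \in \R\Gamma$ put
\[
v_F(g) = \vol\,(p_F\, r(g) Q) \; .
\]
Let $K$ be a finite set containing $e$ and the support of $g$. Let $M$ be the submatrix of $r(g)$ with rows indexed by $F$ and columns indexed by $FK$. It contains every nonzero entry of these rows, so that
\begin{equation}
\label{eq:3}
p_F\, r(g) = M p_{FK} \; , \qquad MM^* = r(gg^*)_F \; , \qquad v_F(g) = \vol(MQ_{FK}) \; .
\end{equation}

\begin{prop}
\label{t5}
If $g \in \R\Gamma$ is invertible in $\Nh\Gamma$, then
\[
\varlimsup_{n\to\infty} \frac{1}{|F_n|} \log v_{F_n}(g) \le \log \ddet_{\Nh\Gamma} g \; .
\]
\end{prop}

\begin{proof}
Apply lemma \ref{t4} to (\ref{eq:3}), with $m = |F_n|$ and $d = |F_nK \setminus F_n| = o(m)$. The factor $2^d\binom{m+d}{d}$ is $1$ for $d = 0$ and at most $(6(m+d)/d)^d$ otherwise, so its logarithm is $o(m)$. The remaining factor is handled by proposition \ref{t3} with $a = gg^*$.
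\end{proof}

\section{The systems $X_f$}
\label{sec:4}

Identify the dual of $\Z\Gamma$ with $\T^\Gamma$. For $f \in \Z\Gamma$ the formula defining $r(f)$ makes sense on $\T^\Gamma$, and the value of a character $x$ on $\gamma f$ is $(r(f)x)_\gamma$. Thus
\[
X_f = \{ x \in \T^\Gamma : r(f)x = 0 \} \; ,
\]
with $\Gamma$ acting by shifts. From now on $s_F(\varepsilon)$ refers to $X_f$. Note that the inverse of $f$ in $L^1(\Gamma)$, if it exists, is real.

\begin{prop}
\label{t6}
If $f$ is invertible in $L^1(\Gamma)$, then $\T^\Gamma = X_f + [r(f^{-1})Q]$.
\end{prop}

\begin{proof}
Given $w \in Q$, round each coordinate of $r(f)w$ to a nearest integer. This gives $y \in Q$ with $r(f)w - y \in \Z^\Gamma$, that is, $[w - r(f^{-1})y] \in X_f$.
\end{proof}

\section{The inequality $h_f \ge \log \det_{\Nh\Gamma} f$}
\label{sec:5}

\begin{theorem}
\label{t7}
If $f \in \Z\Gamma$ is invertible in $L^1(\Gamma)$, then $h_f \ge \log \ddet_{\Nh\Gamma} f$.
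\end{theorem}

\begin{proof}
Fix $t > 1$. Every $g \in \R\Gamma$ close enough to $tf^{-1}$ in $L^1(\Gamma)$ is invertible there and satisfies $\|g^{-1}f^{-1}\|_1 < 1$. For such a $g$ choose $\varepsilon > 0$ with
\[
\|g^{-1}f^{-1}\|_1 + 2\varepsilon \|g^{-1}\|_1 \le 1 \; .
\]
Then $r(g^{-1})$ maps $r(f^{-1})Q + 2\varepsilon Q$ into $Q$, which means that
\[
r(f^{-1})Q + 2\varepsilon Q \subset r(g)Q \; .
\]
Let $E \subset X_f$ be $[F,\varepsilon]$-separated of size $s_F(\varepsilon)$. Proposition \ref{t6}, formula (\ref{eq:1}) and the last inclusion give
\[
\T^F = p_FE + [p_F\, r(g)Q] \; , \qquad \mbox{hence} \qquad 1 \le s_F(\varepsilon)\, v_F(g) \; .
\]
By propositions \ref{t2} and \ref{t5} we get $h_f \ge -\log \ddet_{\Nh\Gamma} g$. Letting $g$ tend to $tf^{-1}$ and using (\ref{eq:2}), we find $h_f \ge \log \ddet_{\Nh\Gamma} f - \log t$. Finally let $t \to 1$.
\end{proof}

\section{The inequality $h_f \le \log \det_{\Nh\Gamma} f$}
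\label{sec:6}

\begin{theorem}
\label{t8}
If $f \in \Z\Gamma$ is invertible in $\Nh\Gamma$, then $h_f \le \log \ddet_{\Nh\Gamma} f$.
\end{theorem}

\begin{proof}
Take $K$ and $M$ as in (\ref{eq:3}) for $g = f$. The matrix $M$ has integer entries, and it has rank $|F|$ because $MM^* = r(ff^*)_F$ is positive definite. So it induces a surjective homomorphism $M : \T^{FK} \to \T^F$, which necessarily carries Haar measure to Haar measure. For $0 < \varepsilon < \frac12$ put
\[
B = \Ker M + [\varepsilon Q_{FK}] = M^{-1}\big([\varepsilon MQ_{FK}]\big) \subset \T^{FK} \; .
\]
Then
\begin{equation}
\label{eq:4}
\mu(B) = \mu\big([\varepsilon MQ_{FK}]\big) \le \varepsilon^{|F|}\, v_F(f) \; .
\end{equation}
Let $E \subset X_f$ be $[F,\varepsilon]$-separated. The cubes $p_{FK}\,x + [\varepsilon Q_{FK}]$ for $x \in E$ have disjoint interiors and measure $\varepsilon^{|FK|}$ each. They lie in $B$, since $p_{FK}X_f \subset \Ker M$. Therefore
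\[
s_F(\varepsilon) \le \varepsilon^{-|FK\setminus F|}\, v_F(f) \; .
\]
Now take $F = F_n$ and apply propositions \ref{t2} and \ref{t5}.
\end{proof}

Theorems \ref{t7} and \ref{t8} together prove theorem \ref{t1}.

\section{Further remarks}
\label{sec:7}

We first explain what became of hypotheses a) and c). Write $m = |F|$ and $d = |FK \setminus F|$. In \cite{De} the boundary of $F$ costs a factor of the form $(C\sqrt{d})^{\,d}$, which leads to the requirement $d \log d = o(m)$. Here it costs $(2/\varepsilon)^d\binom{m+d}{d}$, and $d = o(m)$ is enough. Positivity serves in \cite{De} to make the square sections of $r(f)$ invertible. We use rectangular sections $M$, for which $MM^*$ is positive definite in any case.

The second remark is that invertibility can be dropped at the price of one classical inequality. It is the following form of the Loomis--Whitney inequality, see \cite{Fi}. Let $\Omega$ be a finite set and let $W_1,\ldots,W_l$ be subsets such that no point lies in more than $k$ of them. Then every compact $B \subset \T^\Omega$ satisfies
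\begin{equation}
\label{eq:5}
\mu(B)^k \le \prod_{i=1}^l \mu(p_{W_i}B) \; .
\end{equation}
For any $f \in \Z\Gamma$ put $A = r(ff^*)$. The determinant is then defined by
\[
\log \ddet_{\Nh\Gamma} f = \inf_{\eta>0} \tfrac12\, \tau(\log(A+\eta)) \; .
\]
The next result is the scalar case of \cite{LT}, Theorem 1.2. In its proof, the use of local solutions follows \cite{LT} and \cite{LS}, and the bound for $\det A_F$ is part of \cite{LT}, Theorem 1.4. Inequalities like (\ref{eq:5}) are applied to entropy for amenable groups in \cite{DFR}.

\begin{theorem}[Li--Thom]
\label{t9}
If $A$ is injective on $L^2(\Gamma)$, then $h_f = \log \ddet_{\Nh\Gamma} f$.
\end{theorem}

\begin{proof}
Put $\lambda = \log \ddet_{\Nh\Gamma} f$. The matrices $A_F$ are still positive definite. Since $\det A_F \le \det (A+\eta)_F$, proposition \ref{t3} for $A + \eta$ shows that proposition \ref{t5} remains true for $g = f$. So section \ref{sec:6} gives $h_f \le \lambda$, and in particular $\lambda$ is finite.

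For the converse let $(\xi_i)$ be an orthonormal eigenbasis of $A_F$, regarded as vectors in $L^2(\Gamma)$. Jensen's inequality for their spectral measures yields
\begin{align*}
\log\det(A_F+\eta) &= \sum_i \log \langle (A+\eta)\xi_i,\xi_i \rangle \ge \sum_i \langle \log(A+\eta)\xi_i,\xi_i \rangle \\
&= |F|\, \tau(\log(A+\eta)) \ge 2|F|\lambda \; .
\end{align*}
Hence $\log\det A_F \ge 2|F|\lambda$. Take $M$ and $B$ as in section \ref{sec:6}, with a fixed $\varepsilon < 1/(2\|f\|_1)$. Reduction modulo $\Z$ is injective on $\varepsilon MQ_{FK}$, so (\ref{eq:4}) is an equality. Moreover $v_F(f)$ is at least the largest absolute value of an $|F| \times |F|$ minor of $M$. By Cauchy--Binet,
\begin{equation}
\label{eq:6}
\log \mu(B) \ge |F|(\log\varepsilon + \lambda) - \tfrac12 \log \binom{|FK|}{|F|} \; .
\end{equation}

Now fix $\delta > 0$, a nonempty finite $W \subset \Gamma$, and a $[W,\delta]$-separated set $E \subset X_f$ of size $s_W(\delta)$. The points of $\T^\Gamma$ which are at distance less than $\delta$ from one point of $E$ in all coordinates in $W$ form an open neighbourhood of $X_f$. By compactness there is a finite $L \supset W \cup \{e\}$ such that this neighbourhood contains every $y$ with $p_L\, r(f)y = 0$.

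Put $F' = \{\gamma : \gamma L \subset F\}$. If $y \in \Ker M$ is extended by zero to $\Gamma$, then $\gamma^{-1}y$ lies in the neighbourhood for each $\gamma \in F'$. So $p_{\gamma W}B$ is covered by $|E|$ cubes of side $\varepsilon + 2\delta$. No point lies in more than $|W|$ of the sets $\gamma W$, and (\ref{eq:5}) gives
\[
\log\mu(B) \le |F'| \Big( \frac{1}{|W|} \log s_W(\delta) + \log(\varepsilon+2\delta) \Big) \; .
\]
Compare this with (\ref{eq:6}) for $F = F_n$, divide by $|F_n|$ and let $n \to \infty$. We obtain
\[
\frac{1}{|W|} \log s_W(\delta) \ge \lambda - \log(1 + 2\delta/\varepsilon) \; .
\]
Letting $W$ run through the F{\o}lner sequence and then $\delta \to 0$, we conclude from proposition \ref{t2} that $h_f \ge \lambda$.
\end{proof}

\end{document}
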